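\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcounter{theorem}
\newtheorem{theorem}[theorem]{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\tr}{\mathrm{tr}}

\title[Classifying maps by averaging]{Classifying maps into uniform tracial sequence algebras by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without complemented partitions of unity, that traces classify
$^*$-homomorphisms from separable nuclear $C^*$-algebras into uniform tracial sequence
algebras of $\mathcal Z$-stable $C^*$-algebras.
\end{abstract}

\maketitle

\renewcommand*{\thetheorem}{\Alph{theorem}}
\section*{Introduction}

By Connes' theorem (\cite{Co76}), every trace on a separable nuclear $C^*$-algebra $A$
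generates a hyperfinite von Neumann algebra. It follows quickly that maps from $A$ into a
II$_1$ factor are classified by the traces they induce. In applications to $C^*$-algebras
the codomain $B$ usually has many traces, and estimates are needed which hold for all of
them at once. These are encoded by the uniform tracial sequence algebra $B^\infty$, in which
two bounded sequences from $B$ are identified if their difference tends to zero in
$2$-norm, uniformly in the trace. Castillejos, Evington, Tikuisis and White proved the
following classification in \cite[Theorem A]{CETW}, for nuclear $B$.

\begin{theorem}\label{thm:Main}
Suppose that $A$ and $B$ are separable $C^*$-algebras, that $A$ is nuclear, and that $B$ is
$\mathcal Z$-stable with $T(B)$ non-empty and compact. If $\alpha:T(B^\infty)\to T(A)$ is
continuous and affine, then there is a $^*$-ho\-mo\-mor\-phism $\phi:A\to B^\infty$ with
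$\tau\circ\phi=\alpha(\tau)$ for all $\tau\in T(B^\infty)$, and any two such maps are
unitarily equivalent.
\end{theorem}

The proof in \cite{CETW} rests on complemented partitions of unity (CPoU), whose existence
is the principal technical theorem of \cite{CETWW}. Its existence half also uses
quasidiagonality of amenable traces on cones, lifting theorems for order zero maps, the
commutator theorem of Fack and de la Harpe (\cite{FH80}), and a description of all the
traces on $B^\infty$. Subsequently, \cite[Theorem 1.4]{CCEGSTW} obtained CPoU from property
$\Gamma$ without nuclearity, and that work extends the classification to tracially complete
$C^*$-algebras. So it is already known that $B$ need not be nuclear, but the route still
passes through CPoU.

The purpose of this note is to prove Theorem \ref{thm:Main} with none of these tools. Beyond
textbook material and the basic properties of $\mathcal Z$, the only input is Connes'
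theorem.\footnote{The existence theorem \cite[Theorem 2.6]{CETW} contains further
information, notably order zero factorisations of a lift of $\phi$. This is not part of
Theorem \ref{thm:Main}, and we do not reprove it.}

The idea is to average approximate solutions rather than to localise them. Suppose that we
want to solve a polynomial equation $P(x)=0$ in $B^\infty$. The error of a candidate $x$ is
the function $\tau\mapsto\|P(x)\|_{2,\tau}^2$, which is affine in $\tau$ however non-linear
$P$ may be. If each trace admits a candidate with small error, then by the Hahn--Banach
theorem some average of finitely many error functions is small at every trace. Now place the
corresponding candidates down the diagonal of a matrix algebra which commutes with them, as
$\mathcal Z$-stability allows. The result is a single candidate whose error is exactly that
average. Each diagonal entry may be a poor solution at many traces; all that matters is that
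at any given trace few of them are.

This yields Theorem \ref{thm:Transfer}: equations which can be approximately solved whenever
$B^\infty$ is mapped into a II$_1$ factor can be exactly solved in $B^\infty$. Each half of
Theorem \ref{thm:Main} then follows by writing down a list of equations. For existence, we
include equations saying that certain elements are commutators, and these control every
trace on $B^\infty$ without our having to know what the traces are.

The ingredients have precedents. The Hahn--Banach argument is the one used for affine
conditions in \cite[Section 1.3]{CCEGSTW}, where it is credited to Kranz's thesis and to
\cite{GGKNV}, with a key point in \cite{Oz13}. Gluing along approximately central
projections appears in \cite{Oz13,BBSTWW,CETWW}, and recording tracial data by commutators
is taken from \cite{CETW}. Local-to-global principles for polynomial conditions have been
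derived from CPoU; see \cite{CCEGSTW,SW}.\footnote{A model theoretic version has been
announced by Farah, Hart, Hirshberg, Schafhauser, Tikuisis and Vaccaro.} What appears to be
new is that separation, applied to error functions and combined with central matrix units,
already handles non-affine conditions. These are the conditions for which
\cite[Section 1.4]{CCEGSTW} turns from the Hahn--Banach theorem to CPoU.

\numberwithin{theorem}{section}
\section{Preliminaries}

By a trace we mean a tracial state. For a trace $\tau$ on a $C^*$-algebra $D$, write
$\|d\|_{2,\tau}:=\tau(d^*d)^{1/2}$, let $\pi_\tau$ be the GNS representation, and use $\tau$
also for the induced normal trace on $\pi_\tau(D)''$. The trace and $2$-norm of a II$_1$
factor are denoted by $\tr$ and $\|\cdot\|_2$.

\emph{Throughout, $B$ is a separable $\mathcal Z$-stable $C^*$-algebra with $T(B)$ non-empty
and compact.} Put $\|b\|_{2,u}:=\sup_{\tau\in T(B)}\|b\|_{2,\tau}$ and
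\begin{equation}
B^\infty:=\ell^\infty(B)/\{(b_n)_{n=1}^\infty:\|b_n\|_{2,u}\to0\}.
\end{equation}
The traces on $B$ extend canonically to the multiplier algebra $M(B)$, and so does
$\|\cdot\|_{2,u}$. For an increasing approximate unit $(h_n)_{n=1}^\infty$ of $B$, Dini's
theorem gives $\|1-h_n\|_{2,u}\to0$. Hence $\|c_n-c_nh_n\|_{2,u}\to0$ for every bounded
sequence $(c_n)_{n=1}^\infty$ in $M(B)$, and we may equally well represent elements of
$B^\infty$ by such sequences. In particular $B^\infty$ is unital, so $T(B^\infty)$ is
compact and convex. It contains the trace $(b_n)_{n=1}^\infty\mapsto\lim_{n\to\omega}\tau_n(b_n)$
for any $\tau_n\in T(B)$ and any free ultrafilter $\omega$. Choosing $\tau_n$ and $\omega$
to realise the left-hand side gives
\begin{equation}\label{eq:limsup}
\limsup_{n}\|b_n\|_{2,u}\leq\sup_{\tau\in T(B^\infty)}\|b\|_{2,\tau},
\quad b=(b_n)_{n=1}^\infty\in B^\infty.
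\end{equation}

Next we set up notation for equations. Fix countably many non-commuting variables $X_i$,
each with a \emph{bound} $r_i\in[0,\infty)$. A \emph{tuple} in a unital $C^*$-algebra $D$
will always mean a family $x=(x_i)_i$ in $D$ with $\|x_i\|\leq r_i$ for all $i$. Tuples lift
along surjective $^*$-homomorphisms. A \emph{polynomial over $D$} is a finite sum of
products of the $X_i$, the $X_i^*$ and coefficients from $D$. Applying a unital
$^*$-homomorphism $\pi$ to the coefficients of $P$ gives a polynomial $P^\pi$.

We use two elementary facts about a polynomial $P$ over $D$. Firstly, if $\rho\in T(D)$ and
$y$ is a tuple in $\pi_\rho(D)''$, then
\begin{equation}\label{eq:Kaplansky}
\rho(P^{\pi_\rho}(y))\in\overline{\{\rho(P(x)):x\text{ is a tuple in }D\}}.
\end{equation}
This is Kaplansky's density theorem, together with the $\|\cdot\|_{2,\rho}$-continuity of
the algebraic operations on bounded sets. Secondly, let $x^{(1)},\dots,x^{(k)}$ be tuples in
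$D$, and let $p_1,\dots,p_k\in D$ be projections with sum $1$ which commute with the entries
of these tuples and with the coefficients of $P$. Then $\sum_lp_lx^{(l)}$, formed entrywise,
is a tuple, and
\begin{equation}\label{eq:glue}
P\Big(\sum_{l=1}^kp_lx^{(l)}\Big)=\sum_{l=1}^kp_lP(x^{(l)}).
\end{equation}

Approximate solutions in $B^\infty$ are made exact by the usual diagonal argument, a case of
Kirchberg's $\e$-test (\cite[Lemma A.1]{Kir06}).

\begin{lemma}\label{lem:Diagonal}
Let $P_1,P_2,\dots$ be polynomials over $B^\infty$. Suppose that for each $m\in\mathbb N$
there is a tuple $x^{(m)}$ in $B^\infty$ with $\|P_j(x^{(m)})\|_{2,\tau}\leq 1/m$ for all
$j\leq m$ and $\tau\in T(B^\infty)$. Then some tuple $x$ in $B^\infty$ has $P_j(x)=0$ for
all $j$.
\end{lemma}

\begin{proof}
Lift the coefficients of $P_j$ to obtain polynomials $(P_{j,n})_{n=1}^\infty$ over $M(B)$,
and lift $x^{(m)}$ to a sequence of tuples $(x^{(m)}_n)_{n=1}^\infty$. By \eqref{eq:limsup},
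there are $n_1<n_2<\cdots$ such that $\|P_{j,n}(x_n^{(m)})\|_{2,u}<2/m$ whenever $j\leq m$
and $n\geq n_m$. Take $x_n:=x_n^{(m)}$ for $n_m\leq n<n_{m+1}$, and $x_n:=0$ for $n<n_1$.
\end{proof}

The following standard lemma is our only use of $\mathcal Z$-stability. Recall from
\cite{JS99} that $\mathcal Z$ is unital, simple and infinite dimensional, has a unique trace
$\tau_{\mathcal Z}$, and is isomorphic to $\mathcal Z^{\otimes\infty}$.

\begin{lemma}\label{lem:Matrices}
For every countable set $S\subset B^\infty$ and $k\in\mathbb N$, there are matrix units
$(e_{ij})_{i,j=1}^k$ in $B^\infty\cap S'$ with $\sum_le_{ll}=1$. If $b\in B^\infty$ commutes
with these matrix units, then
\begin{equation}\label{eq:split}
\tau(e_{ll}b)=\tfrac1k\tau(b),\quad \tau\in T(B^\infty),\ l=1,\dots,k.
\end{equation}
\end{lemma}

\begin{proof}
As $B\cong B\otimes\mathcal Z^{\otimes\infty}$, the tensor factors provide unital
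$^*$-homomorphisms $\sigma_m:\mathcal Z\to M(B)$ with
$\sup_{\|z\|\leq1}\|[\sigma_m(z),b]\|\to0$ for each $b\in B$. Uniqueness of the trace on
$\mathcal Z$ gives $\|\sigma_m(z)\|_{2,u}=\|z\|_{2,\tau_{\mathcal Z}}$. Represent the
elements $s^{(1)},s^{(2)},\dots$ of $S$ by sequences $(s_n^{(j)})_{n=1}^\infty$ in $B$, and
choose $m(n)$ so that $\|[\sigma_{m(n)}(z),s_n^{(j)}]\|\leq\|z\|/n$ for $z\in\mathcal Z$ and
$j\leq n$.

The II$_1$ factor $\pi_{\tau_{\mathcal Z}}(\mathcal Z)''$ contains a unital copy of $M_k$.
By Kaplansky's theorem, its matrix units are $2$-norm limits of sequences of contractions
$(z_{ij,n})_{n=1}^\infty$ in $\mathcal Z$. Then
$e_{ij}:=(\sigma_{m(n)}(z_{ij,n}))_{n=1}^\infty$ are the required matrix units. Finally,
$\tau(e_{ll}b)=\tau(e_{1l}be_{l1})=\tau(e_{11}b)$ for all $l$, which gives \eqref{eq:split}.
\end{proof}

We also need the classical representation of affine functions on traces, which goes back to
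\cite[Proposition 2.7]{CP79}.

\begin{proposition}[Cuntz--Pedersen]\label{prop:CP}
For a unital $C^*$-algebra $D$ with $T(D)\neq\emptyset$, every continuous affine
$f:T(D)\to\mathbb R$ has the form $f(\tau)=\tau(c)$ for some self-adjoint $c\in D$.
\end{proposition}

\begin{proof}
The bounded self-adjoint tracial functionals form a weak$^*$-closed subspace $V$ of
$(D_{sa})^*$. By the Jordan decomposition, its unit ball is the image of the compact space
$[0,1]\times T(D)^2$ under $(s,\tau_1,\tau_2)\mapsto s\tau_1-(1-s)\tau_2$. So $f$ extends
linearly to $V$, and the extension is weak$^*$-continuous on the unit ball. By the
Krein--\v Smulian theorem, it is evaluation at an element of $D_{sa}$.
\end{proof}

\section{Results}

We begin with the passage from II$_1$ factors to $B^\infty$. Recall that a finite von
Neumann algebra $\mathcal M$ has a centre-valued trace $E:\mathcal M\to Z(\mathcal M)$, and
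that $\sigma\mapsto\sigma\circ E$ is an affine bijection from the states of $Z(\mathcal M)$
onto $T(\mathcal M)$ (see \cite[Theorem III.2.5.7]{Bla06}). Recall too that the GNS
representation of an extreme trace generates a finite factor.

\begin{theorem}\label{thm:Transfer}
Let $P_1,P_2,\dots$ be polynomials over $B^\infty$. Suppose that for every unital
$^*$-homomorphism $\pi:B^\infty\to\mathcal N$ into a II$_1$ factor, every $m\in\mathbb N$
and every $\gamma>0$, there is a tuple $y$ in $\mathcal N$ with $\|P_j^\pi(y)\|_2<\gamma$
for $j\leq m$. Then there is a tuple $x$ in $B^\infty$ with $P_j(x)=0$ for all $j$.
\end{theorem}

\begin{proof}
Fix $m\in\mathbb N$ and $\e>0$, and set $Q:=\sum_{j=1}^mP_j^*P_j$. By Lemma
\ref{lem:Diagonal}, it is enough to find one tuple $x$ in $B^\infty$ with $\tau(Q(x))<\e$
for all $\tau\in T(B^\infty)$.

\smallskip
\emph{Step 1: for each $\tau\in T(B^\infty)$, some tuple $x$ has $\tau(Q(x))<\e$.}
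Put $\mathcal M:=\pi_\tau(B^\infty)''$ and $R:=Q^{\pi_\tau}$, and write
$Z(\mathcal M)=C(\Omega)$, where $\Omega$ is compact and totally disconnected. For
$t\in\Omega$, the trace $\rho:=E(\cdot)(t)$ is extreme in $T(\mathcal M)$, so
$\pi_\rho(\mathcal M)''$ is a finite factor. It receives the unital map
$\pi_\rho\circ\pi_\tau$ from $B^\infty$, and so is of type II$_1$ by Lemma
\ref{lem:Matrices}. The hypothesis and \eqref{eq:Kaplansky} therefore give a tuple $y$ in
$\mathcal M$ such that the continuous function $E(R(y))$ is less than $\e$ at $t$, and hence
on a clopen neighbourhood of $t$.

By compactness, there are central projections $p_1,\dots,p_k$ with sum $1$ and tuples
$y^{(1)},\dots,y^{(k)}$ in $\mathcal M$ such that $E(R(y^{(l)}))<\e$ on the support of
$p_l$. By \eqref{eq:glue}, the tuple $y:=\sum_lp_ly^{(l)}$ has $E(R(y))<\e$ on all of
$\Omega$. Thus $\tau(R(y))<\e$, and \eqref{eq:Kaplansky} provides $x$.

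\smallskip
\emph{Step 2: there are tuples $x^{(1)},\dots,x^{(k)}$ in $B^\infty$ with}
\begin{equation}\label{eq:average}
\frac1k\sum_{l=1}^k\tau(Q(x^{(l)}))<\e,\quad\tau\in T(B^\infty).
\end{equation}
Each tuple $x$ defines a function $f_x\in C(T(B^\infty),\mathbb R)$ by
$f_x(\tau):=\tau(Q(x))$. Suppose that the convex hull of these functions misses the open
convex set $U:=\{g\in C(T(B^\infty),\mathbb R):\max g<\e\}$. Then the Hahn--Banach theorem
gives a non-zero real Radon measure $\mu$ with $\int g\,d\mu\leq\int f_x\,d\mu$ for all
$g\in U$ and all $x$. Since $U$ is closed under subtracting non-negative functions, $\mu$ is
positive, and we scale it to be a probability measure. Taking $g$ to be constant shows that
the trace $\tau_\mu:=\int\tau\,d\mu(\tau)$ satisfies
\begin{equation}
\tau_\mu(Q(x))=\int f_x\,d\mu\geq\e
\end{equation}
for every tuple $x$, contrary to Step 1. So some convex combination of the $f_x$ lies in
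$U$. As $U$ is open, the weights can be taken rational, and repeating tuples makes them
equal.

\smallskip
\emph{Step 3: realising the average.}
Use Lemma \ref{lem:Matrices} to find matrix units $(e_{ij})_{i,j=1}^k$ commuting with the
coefficients of $Q$ and the entries of $x^{(1)},\dots,x^{(k)}$. Set
$x:=\sum_le_{ll}x^{(l)}$. For every $\tau\in T(B^\infty)$,
\begin{equation}
\tau(Q(x))\stackrel{\eqref{eq:glue}}=\sum_{l=1}^k\tau(e_{ll}Q(x^{(l)}))
\stackrel{\eqref{eq:split}}=\frac1k\sum_{l=1}^k\tau(Q(x^{(l)}))
\stackrel{\eqref{eq:average}}<\e.\qedhere
\end{equation}
\end{proof}

It remains to solve the relevant equations in II$_1$ factors. We use Connes' theorem in the
following form: if $A$ is separable and nuclear and $\lambda\in T(A)$, then
$\pi_\lambda(A)''$ is generated by an increasing sequence of finite dimensional unital
$^*$-subalgebras (\cite{Co76}; see \cite[Chapter XVI]{Ta03} for the case of non-trivial
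centre). The next lemma is a well-known consequence (cf.\ \cite[Proposition 2.1]{CGNN13}).

\begin{lemma}\label{lem:Factor}
Let $A$ be a separable nuclear $C^*$-algebra, let $\lambda\in T(A)$, and let $\mathcal N$ be
a II$_1$ factor. Then there is a $^*$-homomorphism $\theta:A\to\mathcal N$ with
$\tr\circ\theta=\lambda$. If $\theta'$ is another, then there are unitaries
$u_n\in\mathcal N$ with $\|u_n\theta(a)u_n^*-\theta'(a)\|_2\to0$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let $F_1\subset F_2\subset\cdots$ be finite dimensional unital $^*$-subalgebras generating
$\mathcal P:=\pi_\lambda(A)''$. The maps $\theta$ in question are exactly the compositions
of $\pi_\lambda$ with trace-preserving embeddings $\mathcal P\to\mathcal N$. Projections in
$\mathcal N$ take all trace values in $[0,1]$ and are classified by their traces, so each
$F_n$ has a trace-preserving embedding into $\mathcal N$, unique up to unitary conjugacy.
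After successive conjugations these embeddings extend one another, and their union extends
to $\mathcal P$. This gives existence. Given two trace-preserving embeddings of
$\mathcal P$, let $u_n$ conjugate one to the other on $F_n$. This gives uniqueness, as
$\bigcup_nF_n$ is $\|\cdot\|_{2,\lambda}$-dense in $\mathcal P$.
\end{proof}

The uniqueness half of Theorem \ref{thm:Main} is now an equation in one variable.

\begin{theorem}\label{thm:Uniqueness}
Two $^*$-homomorphisms $\phi,\psi$ from a separable nuclear $C^*$-algebra $A$ to $B^\infty$
are unitarily equivalent whenever $\tau\circ\phi=\tau\circ\psi$ for every
$\tau\in T(B^\infty)$.
\end{theorem}

\begin{proof}
By adjoining a new unit to $A$, we may assume that $\phi$ and $\psi$ are unital. Take a
variable $X$ with bound $1$, and consider the equations
\begin{equation}
X^*X=1,\qquad XX^*=1,\qquad X\phi(a)X^*=\psi(a),
\end{equation}
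with $a$ running through a countable dense subset of $A$. For a unital $^*$-homomorphism
$\pi:B^\infty\to\mathcal N$ into a II$_1$ factor, $\pi\circ\phi$ and $\pi\circ\psi$ induce
the same trace on $A$. So Lemma \ref{lem:Factor} supplies approximate solutions in
$\mathcal N$, and Theorem \ref{thm:Transfer} gives a solution in $B^\infty$.
\end{proof}

For existence, we have to express a condition on traces by equations. The following familiar
cyclic shift argument does this. It is an elementary approximate substitute for the theorem
of \cite{FH80}.

\begin{lemma}\label{lem:Commutator}
Let $z$ be a self-adjoint element of trace zero in a II$_1$ factor $\mathcal N$, and let
$\gamma>0$. Then there are $y,v\in\mathcal N$ with $\|y\|\leq\|z\|$, $\|v\|\leq1$ and
$\|z-[y,v]\|_2<\gamma$.
\end{lemma}

\begin{proof}
The element $z$ lies in a copy of $L^\infty[0,1]$ on which $\tr$ is the Lebesgue integral.
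Averaging $z$ over $k$ equal subintervals, for large $k$, gives $z'=\sum_{l=1}^kt_lq_l$ with
$\|z-z'\|_2<\gamma$. Here the $q_l$ are orthogonal projections of trace $1/k$, and the $t_l$
are real, with $|t_l|\leq\|z\|$ and $\sum_lt_l=0$. As their sum is zero, we can order the
$t_l$ so that the partial sums $s_l:=t_1+\dots+t_l$ satisfy $s_lt_{l+1}\leq0$ for $l<k$.
Then $|s_l|\leq\|z\|$ for all $l$. Choose a unitary $v$ with $vq_lv^*=q_{l+1}$ (indices
modulo $k$), and put $w:=\sum_ls_lq_l$ and $y:=wv^*$. Since $s_k=0$, we have
$[y,v]=w-vwv^*=z'$.
\end{proof}

\begin{theorem}\label{thm:Existence}
Let $A$ be a separable nuclear $C^*$-algebra. Every continuous affine map
$\alpha:T(B^\infty)\to T(A)$ is induced by a $^*$-homomorphism $\phi:A\to B^\infty$.
\end{theorem}

\begin{proof}
Let $A_0$ be a countable dense $^*$-subalgebra of $A$ over $\mathbb Q[i]$. For each
self-adjoint $h\in A_0$, Proposition \ref{prop:CP} gives a self-adjoint $c_h\in B^\infty$
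with
\begin{equation}\label{eq:ch}
\tau(c_h)=\alpha(\tau)(h),\quad\tau\in T(B^\infty).
\end{equation}
Take variables $X_a$ with bound $\|a\|$ for $a\in A_0$, and variables $Y_h$ and $V_h$ with
bounds $\|h\|+\|c_h\|$ and $1$ respectively for self-adjoint $h\in A_0$. Consider the
countably many equations
\begin{gather}
X_{a+\zeta b}=X_a+\zeta X_b,\qquad X_{ab}=X_aX_b,\qquad X_{a^*}=X_a^*,\label{eq:hom}\\
X_h-c_h=[Y_h,V_h],\label{eq:trace}
\end{gather}
where $a,b\in A_0$, $\zeta\in\mathbb Q[i]$ and $h=h^*\in A_0$.

Let $\pi:B^\infty\to\mathcal N$ be a unital $^*$-homomorphism into a II$_1$ factor. By Lemma
\ref{lem:Factor}, there is a $^*$-homomorphism $\theta:A\to\mathcal N$ with
$\tr\circ\theta=\alpha(\tr\circ\pi)$. The elements $\theta(a)$ solve \eqref{eq:hom}. Each
$\theta(h)-\pi(c_h)$ is self-adjoint, and has trace zero by \eqref{eq:ch}, so Lemma
\ref{lem:Commutator} solves \eqref{eq:trace} in $\mathcal N$ to any accuracy, within the
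given bounds.

Theorem \ref{thm:Transfer} now gives an exact solution $(x_a,y_h,v_h)$ in $B^\infty$. By
\eqref{eq:hom} and the bounds $\|x_a\|\leq\|a\|$, the map $a\mapsto x_a$ extends
continuously to a $^*$-homomorphism $\phi:A\to B^\infty$. Traces vanish on commutators, so
for every $\tau\in T(B^\infty)$ and self-adjoint $h\in A_0$,
\begin{equation}
\tau(\phi(h))\stackrel{\eqref{eq:trace}}=\tau(c_h)\stackrel{\eqref{eq:ch}}=\alpha(\tau)(h).
\end{equation}
These $h$ span a dense subspace of $A$, so $\tau\circ\phi=\alpha(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Theorem \ref{thm:Existence} provides $\phi$, and Theorem \ref{thm:Uniqueness} shows that it
is unique up to unitary equivalence.
\end{proof}

\begin{remark*}
Although they were not needed, complemented partitions of unity can be read off from Theorem
\ref{thm:Transfer}. Let $S\subset B^\infty$ be countable, and let $a_1,\dots,a_k\in B_+$ and
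$\delta>0$ satisfy $\min_l\tau(a_l)<\delta$ for all $\tau\in T(B)$. Take variables
$X_l,W_l,Y_l,V_l$ with bounds $1,\delta^{1/2},\|a_l\|,1$, and the equations
\begin{equation}
\begin{gathered}
X_l=X_l^*X_l,\qquad \sum_{l=1}^kX_l=1,\qquad [X_l,s]=0\quad(s\in S),\\
X_l(\delta-a_l)=W_l^*W_l+[Y_l,V_l].
\end{gathered}
\end{equation}
Given $\pi:B^\infty\to\mathcal N$ as in the theorem, pick $l$ with $\tr(\pi(a_l))<\delta$.
Set $X_l=1$ and $W_l=(\delta-\tr(\pi(a_l)))^{1/2}$, obtain $Y_l,V_l$ from Lemma
\ref{lem:Commutator}, and set all other variables to zero. The theorem then gives
projections $p_1,\dots,p_k\in B^\infty\cap S'$ with sum $1$ and
$\tau(p_la_l)\leq\delta\tau(p_l)$ for all $l$ and all $\tau\in T(B^\infty)$.
\end{remark*}

\end{document}
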